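\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decoupling for mixed-homogeneous polynomials]{A short proof of decoupling for mixed-homogeneous polynomials in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decoupling theorem of Li and Yang for graphs of mixed-homogeneous polynomials in two variables, including the bounded overlap of the rectangles and the $l^2$ estimate in the convex case. The dilation symmetry reduces the analysis along each curve of vanishing curvature to a Taylor expansion at one point.
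\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Bourgain and Demeter \cite{BD15,BD17} proved sharp decoupling inequalities for hypersurfaces of nonzero Gaussian curvature. When the curvature vanishes somewhere, the flat pieces of the surface vary in size and direction. Bourgain, Demeter and Kemp \cite{BDK} treated analytic surfaces of revolution, and conjectured that every real analytic surface in $\R^3$ admits an $l^4(L^4)$ decoupling into flat pieces. Kemp \cite{K1,K2} settled two classes of surfaces without planar points. Li and Yang \cite{LY1} settled the graphs of mixed-homogeneous polynomials, which are the subject of this paper.

Li and Yang \cite{LY2} then proved decoupling for all smooth surfaces in $\R^3$, and turned their method into a general principle in \cite{LY3}. Guth, Maldague and Oh \cite{GMO} obtained an $l^2$ version. These proofs require a decoupling theorem for sublevel sets of arbitrary polynomials, as well as a description of the polynomials with small Hessian determinant. The overlap bounds stated in these papers depend on $\eps$, whereas the bound in \cite{LY1} depends only on the surface.

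\subsection{Main result}
We call a real polynomial $\phi$ mixed-homogeneous if there are positive integers $q,r,s$ such that
\begin{equation}\label{eq:hom}
\phi\circ T_t=e^{qt}\phi\quad\text{for all }t\in\R,\qquad\text{where }T_t(x,y)=(e^{rt}x,e^{st}y).
\end{equation}
For $E\subseteq\R^2$ put
\[
\cN^\phi_\delta(E)=\{(\xi,z)\in E\times\R:|z-\phi(\xi)|<\delta\},
\]
and define $f_E$ by $\widehat{f_E}=1_{E\times\R}\hat f$. We say that $E$ is $(\phi,\delta)$-flat if
\[
\sup_{\xi,\xi'\in E}|\phi(\xi')-\phi(\xi)-\nabla\phi(\xi)\cdot(\xi'-\xi)|=O(\delta).
\]

\begin{thm}[Li--Yang \cite{LY1}]\label{thm:main}
Let $\phi$ be a mixed-homogeneous polynomial and let $0<\delta<1$. Then $[-1,1]^2$ is covered by a boundedly overlapping family $\cP$ of $O(\delta^{-1})$ rectangles, each of them $(\phi,\delta)$-flat, such that
\begin{equation}\label{eq:l4}
\|f\|_4\le C_{\phi,\eps}\,\delta^{-\eps}(\#\cP)^{1/4}\Big(\sum_{P\in\cP}\|f_P\|_4^4\Big)^{1/4}
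\end{equation}
for all $\eps>0$ and all $f\in L^4(\R^3)$ with Fourier support in $\cN^\phi_\delta([-1,1]^2)$. When $D^2\phi$ is positive semidefinite on $[-1,1]^2$, the same functions satisfy
\begin{equation}\label{eq:l2}
\|f\|_4\le C_{\phi,\eps}\,\delta^{-\eps}\Big(\sum_{P\in\cP}\|f_P\|_4^2\Big)^{1/2}.
\end{equation}
The constants in the overlap, the flatness and the cardinality depend only on $\phi$.
\end{thm}

{\it Remark.} The bound $\#\cP=O(\delta^{-1})$ is not part of the statement in \cite{LY1}. We record it because the right side of \eqref{eq:l4} could otherwise be inflated by adding tiny rectangles. It is optimal unless $\det D^2\phi\equiv0$. Indeed, mapping a flat rectangle $P$ to the unit square and using the equivalence of norms on polynomials gives $|P|\sup_P|\det D^2\phi|^{1/2}=O(\delta)$. Hence $\int_{[-1,1]^2}|\det D^2\phi|^{1/2}=O(\delta\,\#\cP)$ for every flat cover $\cP$.

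\subsection{Main ingredients of proof}
The only decoupling theorem that we quote is the nondegenerate one.

\begin{thm}[Bourgain--Demeter \cite{BD15,BD17}]\label{thm:BD}
Let $B\ge1$ and let $Q$ be a square with side length in $[B^{-1},B]$. Suppose that $\|\psi\|_{C^3(Q)}\le B$ and that $|\det D^2\psi|\ge B^{-1}$ on $Q$. Cut $Q$ into $m^2$ equal squares $P$. If $g$ has Fourier support in $\cN^\psi_{B/m^2}(Q)$, then for every $\eps>0$,
\[
\|g\|_4\le C_{B,\eps}\,m^{\eps}(m^2)^{1/4}\Big(\sum_P\|g_P\|_4^4\Big)^{1/4}.
\]
If $\psi$ is also convex, then $\|g\|_4\le C_{B,\eps}\,m^\eps\big(\sum_P\|g_P\|_4^2\big)^{1/2}$.
\end{thm}

The uniformity in $\psi$, which is also needed in \cite{LY1}, comes from the argument of \cite[Section 7]{BD15}; it is recorded in \cite[Theorem 1.1]{K2}. We also use the elementary biorthogonality argument of Fefferman and C\'ordoba \cite{F,C}, whose proof is included in the appendix.

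\begin{lem}\label{lem:FC}
Let $|\psi''|\ge\kappa>0$ on an interval $I$, where $\psi\in C^2(I)$, and let $\tau>0$. Suppose that finitely many functions $g_k\in L^4(\R^3)$, $k\in\Z$, have compact Fourier supports in the respective sets
\[
\{(x,y,z):x\in I,\ |x-k\tau|\le2\tau,\ |z-\psi(x)|\le B\kappa\tau^2\}.
\]
Then $\|\sum_kg_k\|_4\le C_B\big(\sum_k\|g_k\|_4^2\big)^{1/2}$.
\end{lem}

\subsubsection{Main idea of proof}
The zero set of $\det D^2\phi$ is a union of orbits of the group $T_t$. We cut a neighbourhood of such an orbit into strips at dyadic distances $\sigma$ from it, decouple each strip into cells, and rescale each cell so that Theorem \ref{thm:BD} applies. This scheme is due to \cite{BDK} and is also followed in \cite{LY1}. The main difficulty in \cite{LY1} is that the flat direction turns along the strip. It is handled there by an auxiliary class of polynomials, a new shear at each step of an induction, and separate derivative estimates for axes and for curves.

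We avoid all of these by letting the group transport the flat direction. Fix a point $p$ of the orbit and use the coordinates
\[
\Phi(t,u)=T_t(p+uw),
\]
where $w$ is transverse to the orbit, and is chosen in the kernel of $D^2\phi(p)$ if that kernel is a transverse line. The cells of a strip are then images of a single cell under linear symmetries of the surface, so only the cell at $p$ has to be examined. By Taylor's formula it converges, after rescaling, to one of three explicit models. The limit shows at once that Theorem \ref{thm:BD} applies in each cell. When a strip has many cells, it also shows that any fixed number of consecutive cells lie along a parabolic cylinder. Lemma \ref{lem:FC} and a short induction on scales, of the kind introduced by Pramanik and Seeger \cite{PS}, then decouple the strip.

The reductions in Sections \ref{sec:zero} and \ref{sec:radial} follow \cite{LY1}. The three models correspond to the leading parts of the local normal forms of Palle \cite[Proposition 1.4]{P}, and the use of Euler's identity is familiar from work on mixed-homogeneous surfaces such as \cite{IKM}. No result of these papers is assumed.

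\medskip
{\it Outline of the paper.} Section \ref{sec:notation} fixes notation. Section \ref{sec:red} reduces \eqref{eq:l4} to a local statement. Section \ref{sec:rescale} computes the three models, and Section \ref{sec:dec} proves the local statement. Section \ref{sec:convex} gives \eqref{eq:l2}. The appendix proves Lemma \ref{lem:FC} and a fact about parallelograms.

\section{Notation}\label{sec:notation}

\begin{enumerate}
\item Implicit constants may depend on $\phi$ and on the base point $p$ chosen below; only finitely many base points are used. They depend on $\eps$ only where indicated. Functions on $\R^3$ lie in $L^4$ and have compact Fourier support. Families of parallelograms are counted with multiplicity, and $3P$ is the concentric triple of $P$.

\item We abbreviate $[f]_\cP=(\#\cP)^{1/4}\big(\sum_{P\in\cP}\|f_P\|_4^4\big)^{1/4}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:add}
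\sum_i[f]_{\cP_i}^2\le[f]_\cP^2\qquad\text{if }\cP=\bigsqcup_i\cP_i.
\end{equation}

\item For $\chi\in C_c^\infty(\R^2)$ define $f_\chi$ by $\widehat{f_\chi}(\xi,z)=\chi(\xi)\hat f(\xi,z)$. Since $(f_\chi)_P=(f_P)_\chi$,
\begin{equation}\label{eq:cut}
[f_\chi]_\cP\le\|\check\chi\|_{L^1(\R^2)}[f]_\cP.
\end{equation}
The norm $\|\check\chi\|_1$ is unchanged when $\chi$ is composed with an affine bijection.

\item Let $A$ be an affine bijection of $\R^2$, and let $\phi\circ A=\lambda\psi+\Lambda$ with $\lambda>0$ and $\Lambda$ affine. The map $(\xi,z)\mapsto(A\xi,\lambda z+\Lambda(\xi))$ carries $\cN^\psi_{\delta/\lambda}(E)$ onto $\cN^\phi_\delta(AE)$, and $E\times\R$ onto $AE\times\R$. Composing Fourier transforms with it multiplies all $L^4$ norms by the same number. Moreover, $E$ is $(\psi,\delta/\lambda)$-flat if and only if $AE$ is $(\phi,\delta)$-flat, with the same constant. We call this \emph{rescaling by $A$}.

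\item We say that $U\subseteq\R^2\setminus\{0\}$ \emph{can be decoupled} if, for all sufficiently small $\delta$, it is covered by a family $\cP$ of $O(\delta^{-1})$ parallelograms with two properties. First, the triples $3P$ are $(\phi,\delta)$-flat, have bounded overlap, and lie in a compact subset of $\R^2\setminus\{0\}$ independent of $\delta$. Second, $\|f\|_4\lesssim_\eps\delta^{-\eps}[f]_\cP$ for all $\eps>0$ and all $f$ with Fourier support in $\cN^\phi_\delta(U)$.
\end{enumerate}

\section{Preliminary reductions}\label{sec:red}

Condition \eqref{eq:hom} says that $ri+sj=q$ for every monomial $x^iy^j$ of $\phi$. We may remove the linear terms, so that every monomial has degree at least two. Put $K=\det D^2\phi$. Differentiating \eqref{eq:hom} twice gives
\begin{equation}\label{eq:hess}
T_t\,D^2\phi(T_t\xi)\,T_t=e^{qt}D^2\phi(\xi),
\end{equation}
so the zero set of $K$ is invariant under $T_t$.

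\subsection{Identically vanishing curvature}\label{sec:zero}
Suppose that $K\equiv0$. A complete surface in $\R^3$ with zero Gaussian curvature is a cylinder or a plane \cite[Section 5-8]{dC}. Thus some directional derivative of $\phi$ is constant, and the constant is zero because $\nabla\phi(0)=0$. So $\phi$ is a polynomial in one linear form. Restricting \eqref{eq:hom} to a coordinate axis on which this form is nonzero shows that the polynomial is a monomial. After a rotation, $\phi=cx^n$ with $n\ge2$, and the square to be covered lies in $(-2,2)^2$. We may assume $c\neq0$.

Let $\sigma_1$ be the least power of $2$ with $\sigma_1^n\ge\delta$. Cut $[-2,2]$ into $[-\sigma_1,\sigma_1]$ and the intervals $I=\pm[\sigma,2\sigma]$, where $\sigma\in[\sigma_1,1]$ is dyadic. Cut each $I$ into $m=\lceil(\sigma^n/\delta)^{1/2}\rceil$ equal parts. Taking products with $[-2,2]$ gives a tiling by $O(\delta^{-1/2})$ rectangles, which are $(\phi,\delta)$-flat. Lemma \ref{lem:FC} applies on each $I$ with $\kappa\sim\sigma^{n-2}$ and $\tau=\sigma/m$, since $\kappa\tau^2\sim\delta$. Summing over the $O(\log(2/\delta))$ intervals gives \eqref{eq:l2}, and hence \eqref{eq:l4}.

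From now on, $K\not\equiv0$.

\subsection{Radial decomposition}\label{sec:radial}
We reduce the problem to the following local statement.

\begin{prop}\label{prop:local}
Every $p\ne0$ has an open neighbourhood that can be decoupled.
\end{prop}

\begin{proof}[Proof of \eqref{eq:l4}, assuming Proposition \ref{prop:local}]
Take $\chi\in C_c^\infty((-2,2)^2)$ equal to $1$ near $[-1,1]^2$. The function $\chi-\chi\circ T_1$ has compact support in $\R^2\setminus\{0\}$. It is therefore a finite sum of functions $\chi_i\in C_c^\infty(U_i)$, where each $U_i$ can be decoupled, say at all scales up to $\delta_0\le1$. Let $J\ge0$ be the least integer with $e^{qJ}\delta>\delta_0$. Then $J\lesssim\log(2/\delta)$ and
\begin{equation}\label{eq:radial}
\chi=\chi\circ T_J+\sum_{0\le j<J}\sum_i\chi_i\circ T_j.
\end{equation}
Let $\cP_{i,j}$ be the image under $T_{-j}$ of the family for $U_i$ at scale $e^{qj}\delta$. Rescaling by $T_{-j}$ and using \eqref{eq:cut}, we get
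\[
\|f_{\chi_i\circ T_j}\|_4\lesssim_\eps\delta^{-\eps}[f]_{\cP_{i,j}}.
\]
The first term of \eqref{eq:radial} is supported in $P_0=T_{-J}[-2,2]^2$, so $\|f_{\chi\circ T_J}\|_4\lesssim\|f_{P_0}\|_4$. The set $3P_0$ is $(\phi,\delta)$-flat because $e^{-qJ}\lesssim\delta$.

Let $\cP$ consist of $P_0$ and all the $\cP_{i,j}$. It covers $[-1,1]^2$, and $\#\cP\lesssim1+\sum_je^{-qj}\delta^{-1}\lesssim\delta^{-1}$. The triangle inequality, Cauchy--Schwarz and \eqref{eq:add} give $\|f\|_4\lesssim_\eps\delta^{-\eps}[f]_\cP$. The triples from $\cP_{i,j}$ lie in $T_{-j}V$ for a fixed compact set $V\subseteq\R^2\setminus\{0\}$. The sets $T_{-j}V$ have bounded overlap, so all the triples together do too.

Finally, replace each $P$ by the rectangle $\widetilde P\subseteq3P$ of Lemma \ref{lem:rect}. By bounded overlap each rectangle is listed $O(1)$ times, so repetitions can be deleted at a bounded cost.
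\end{proof}

\subsection{Classification of points}\label{sec:class}
It remains to prove Proposition \ref{prop:local}. If $K(p)\ne0$, it follows from Theorem \ref{thm:BD} on a small square centred at $p$, with $m=\lceil\delta^{-1/2}\rceil$. So fix $p=(p_1,p_2)\ne0$ with $K(p)=0$. Let $H=D^2\phi(p)$, and let
\[
v=(rp_1,sp_2),\qquad v'=(r^2p_1,s^2p_2)
\]
be the velocity and acceleration of the orbit $t\mapsto T_tp$ at $t=0$. We choose a vector $w$, not parallel to $v$, as follows.
\begin{enumerate}
\item[(I)] \emph{$Hv\ne0$.} Take $w\ne0$ with $Hw=0$. As $H$ is symmetric of rank one, $a:=\frac12v\cdot Hv\ne0$.
\item[(II)] \emph{$Hv=0$, and $v'$ is not parallel to $v$.} Take $w=v'/2$.
\item[(III)] \emph{$Hv=0$, and $v'$ is parallel to $v$.} Then $r=s$ or $p_1p_2=0$. Interchanging the variables if necessary, assume $p_1\ne0$ and take $w=(0,1)$. Then $T_tp=e^{rt}p$ and $T_tw=e^{st}w$.
\end{enumerate}

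Let $\ell$ be the first order Taylor polynomial of $\phi$ at $p$. In Cases (II) and (III) we have $\ell=0$. Indeed, differentiating Euler's identity $rx\phi_x+sy\phi_y=q\phi$ gives
\[
Hv=\big((q-r)\phi_x(p),\,(q-s)\phi_y(p)\big).
\]
Since $K\not\equiv0$, each variable occurs in some monomial of $\phi$. These monomials have degree at least two, so $q>r$ and $q>s$. Thus $Hv=0$ forces $\nabla\phi(p)=0$, and then $\phi(p)=0$ by Euler's identity.

\section{Rescaling orbit neighbourhoods}\label{sec:rescale}

\subsection{Taylor expansion at the base point}
Put
\[
\Phi(t,u)=T_t(p+uw),\qquad h(u)=(\phi-\ell)(p+uw).
\]
Near the origin,
\begin{equation}\label{eq:Phi}
\Phi(t,u)=p+tv+uw+\tfrac12t^2v'+O(|t|^3+|tu|),
\end{equation}
so $\Phi$ is a local diffeomorphism there. By \eqref{eq:hom},
\begin{equation}\label{eq:key}
(\phi-\ell)(\Phi(t,u))=e^{qt}h(u)+R(t,u),\qquad R(t,u):=e^{qt}\ell(p+uw)-\ell(\Phi(t,u)).
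\end{equation}
In Cases (II) and (III), $R=0$. In Case (I), the Taylor series of the left side of \eqref{eq:key} begins with the quadratic form $\frac12(tv+uw)\cdot H(tv+uw)=at^2$. Hence $h(u)=O(|u|^3)$, and $R-at^2$ vanishes to third order. But $R$ is \emph{affine in $u$}, so
\begin{equation}\label{eq:R}
R(t,u)=at^2+O\big(t^2(|t|+|u|)\big)\qquad\text{in Case (I).}
\end{equation}

The polynomial $h$ is not zero. Otherwise $(\phi-\ell)\circ\Phi=O(t^2)$ in each case, so $\nabla\phi(p+uw)$ is constant for small $u$. Then $K$ vanishes on this segment and on its images under the maps $T_t$. These fill a neighbourhood of $p$, contradicting $K\not\equiv0$. We may therefore write
\[
h(u)=cu^n+O(|u|^{n+1}),\qquad c\ne0,\quad n\ge2.
\]

\subsection{The three models}
Let $\alpha$ be as in the table below. For $0<\sigma\le1$ define
\[
L_\sigma(x,y)=p+\sigma^\alpha xv+\sigma yw,\qquad
\Phi_\sigma(t,u)=L_\sigma^{-1}\Phi(\sigma^\alpha t,\sigma u),\qquad
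\phi_\sigma=\sigma^{-n}(\phi-\ell)\circ L_\sigma.
\]

\begin{lem}\label{lem:limit}
As $\sigma\to0$, the maps $\Phi_\sigma$ and the polynomials $\phi_\sigma$ converge, with all derivatives and uniformly on compact sets, to the following limits, in which $d\ge1$ is an integer.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{Case}&\alpha&\Phi_0(t,u)&\phi_0(x,y)\\ \hline
\mathrm{(I)}&n/2&(t,u)&ax^2+cy^n\\
\mathrm{(II)}&1/2&(t,u+t^2)&c(y-x^2)^n\\
\mathrm{(III)}&0&\big((e^{rt}-1)/r,\ e^{st}u\big)&c(1+rx)^dy^n
\end{array}
\]
The Jacobian of $\Phi_0$ never vanishes, and $(\det D^2\phi_0)(\Phi_0(t,u))\ne0$ whenever $u\ne0$.
\end{lem}

\begin{proof}
We first find the pointwise limits of $\Phi_\sigma$ and $\phi_\sigma\circ\Phi_\sigma$, by substituting $(\sigma^\alpha t,\sigma u)$ in \eqref{eq:Phi} and \eqref{eq:key}.

In Case (I), the nonlinear terms of \eqref{eq:Phi} become $O(\sigma^{n/2+1})$, while the linear part of $L_\sigma^{-1}$ has norm $O(\sigma^{-n/2})$. So $\Phi_\sigma\to(t,u)$. By \eqref{eq:R}, $\phi_\sigma\circ\Phi_\sigma\to at^2+cu^n$.

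In Case (II), $\frac12v'=w$ and the error in \eqref{eq:Phi} becomes $O(\sigma^{3/2})$, while the linear part of $L_\sigma^{-1}$ has norm $O(\sigma^{-1})$. So $\Phi_\sigma\to(t,u+t^2)$. Also $\phi_\sigma\circ\Phi_\sigma\to cu^n$.

In Case (III), $L_\sigma(x,y)=(1+rx)p+\sigma yw$, so $\Phi_\sigma=\Phi_0$ for all $\sigma$. Also $\phi_\sigma\circ\Phi_\sigma\to ce^{qt}u^n$. The polynomial $\phi(Xp+Yw)$ satisfies \eqref{eq:hom} in $(X,Y)$ and equals $h(Y)$ at $X=1$. Its monomial of lowest degree in $Y$ is therefore $cX^dY^n$, where $rd+sn=q$. If $d=0$, there can be no other monomial, and $K\equiv0$. So $d\ge1$.

In all cases $\phi_\sigma\circ\Phi_\sigma\to\phi_0\circ\Phi_0$ pointwise. Now $\phi_\sigma\circ\Phi_\sigma$ and the components of $\Phi_\sigma$ are entire functions of $(\sigma^{1/2},t,u)$ divided by powers of $\sigma^{1/2}$. Since the limits exist, their expansions contain no negative powers of $\sigma^{1/2}$, so the convergence is locally uniform with all derivatives. As $\Phi_\sigma(0)=0$ and $D\Phi_\sigma(0)$ is the identity, the chain rule shows that each derivative of $\phi_\sigma=(\phi_\sigma\circ\Phi_\sigma)\circ\Phi_\sigma^{-1}$ at the origin converges to that of $\phi_0$. The $\phi_\sigma$ are polynomials of bounded degree, so they converge as claimed.

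Finally, in the three cases $\det D^2\phi_0$ equals
\begin{gather*}
2acn(n-1)y^{n-2},\qquad -2c^2n^2(n-1)(y-x^2)^{2n-3},\\
-c^2r^2dn(d+n-1)(1+rx)^{2d-2}y^{2n-2},
\end{gather*}
and the Jacobian of $\Phi_0$ equals $1$, $1$ and $e^{(r+s)t}$.
\end{proof}

\section{Decoupling orbit neighbourhoods}\label{sec:dec}

\subsection{Cylindrical decoupling}
For $0<\sigma\le1$, the index $j$ ranges over the integers with $|j|\sigma^\alpha\le2$. Define the cells and their rescaling maps by
\[
W_{\sigma,j}=\{\Phi(t,u):|t-j\sigma^\alpha|\le\sigma^\alpha,\ |u|\le2\sigma\},\qquad A_{\sigma,j}=T_{j\sigma^\alpha}\circ L_\sigma.
\]
The group law and \eqref{eq:hom} give
\begin{equation}\label{eq:A}
A_{\sigma,j}\Phi_\sigma(t,u)=\Phi\big((j+t)\sigma^\alpha,\sigma u\big),\qquad
\phi\circ A_{\sigma,j}=e^{qj\sigma^\alpha}\sigma^n\phi_\sigma+\text{affine}.
\end{equation}
Thus rescaling by $A_{\sigma,j}$ produces the same $\Phi_\sigma$ and the same $\phi_\sigma$ for every $j$.

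\begin{lem}\label{lem:strip}
If each $g_j$ has Fourier support in $\cN^\phi_{\sigma^n}(W_{\sigma,j})$, then for every $\eps>0$,
\[
\Big\|\sum_jg_j\Big\|_4\lesssim_\eps\sigma^{-\eps}\Big(\sum_j\|g_j\|_4^2\Big)^{1/2}.
\]
\end{lem}

We prove the lemma in Section \ref{sec:strip}, after using it to finish the local problem.

\subsection{Proof of Proposition \ref{prop:local}}

\subsubsection{Dyadic decomposition}
The map $t\mapsto\Phi(t,0)$ is injective, and $D\Phi(t,0)$ has the independent columns $T_tv$ and $T_tw$. So for a small dyadic constant $\sigma_0\le1$, $\Phi$ maps a neighbourhood of
\[
\Omega=[-4,4]\times[-4\sigma_0,4\sigma_0]
\]
diffeomorphically into $\R^2\setminus\{0\}$. In particular, $\Phi_\sigma$ is injective on $[-2,2]\times[-4,4]$ for $\sigma\le\sigma_0$. By Lemma \ref{lem:limit}, after decreasing $\sigma_0$, the following hold on this last rectangle uniformly in $\sigma\le\sigma_0$: the map $\Phi_\sigma$ and its inverse have bounded derivatives of each order, and
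\begin{equation}\label{eq:nondeg}
|(\det D^2\phi_\sigma)(\Phi_\sigma(t,u))|\gtrsim1\qquad\text{when }|u|\ge1/4.
\end{equation}
The coefficients of $\phi_\sigma$ are also uniformly bounded.

We show that $U=\Phi((-1,1)\times(-\sigma_0,\sigma_0))$ can be decoupled. Let $\delta\le\sigma_0^n$, and let $\sigma_1$ be the least power of $2$ with $\sigma_1^n\ge\delta$. In this proof $\sigma$ ranges over the dyadic numbers in $[\sigma_1,\sigma_0]$. Put
\[
E_\sigma=\{|t|\le1,\ \tfrac12\le|u|\le2\},\qquad E_\sigma^*=\{|t|\le2,\ \tfrac14\le|u|\le4\},
\]
where the lower bounds on $|u|$ are omitted if $\sigma=\sigma_1$.

Fix $\eta\in C_c^\infty((-1,1))$ with $\sum_{k\in\Z}\eta(t-k)=1$, and $\beta\in C_c^\infty((-2,2))$ with $\beta=1$ on $[-1,1]$. Let $\beta_\sigma(u)=\beta(u)-\beta(2u)$ for $\sigma>\sigma_1$, and $\beta_{\sigma_1}=\beta$. Define
\[
\chi_{\sigma,j}(\Phi(t,u))=\eta(\sigma^{-\alpha}t-j)\,\beta_\sigma(u/\sigma),\qquad(t,u)\in\Omega,
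\]
and $\chi_{\sigma,j}=0$ outside $\Phi(\Omega)$. These functions sum to $1$ on $U$, and $\chi_{\sigma,j}$ is supported in $W_{\sigma,j}$. By \eqref{eq:A}, $\chi_{\sigma,j}\circ A_{\sigma,j}$ is supported in $\Phi_\sigma(E_\sigma)$, where it equals $(\eta\otimes\beta_\sigma)\circ\Phi_\sigma^{-1}$. Its support and derivatives are uniformly bounded, so
\begin{equation}\label{eq:L1}
\|\check\chi_{\sigma,j}\|_1\lesssim1.
\end{equation}

\subsubsection{The parallelograms}
By the uniform bounds on $\Phi_\sigma$ and the inverse function theorem, we can fix a grid of closed squares $Q$, independent of $\sigma$ and $\delta$, so fine that $3Q\subseteq\Phi_\sigma(E_\sigma^*)$ whenever $Q$ meets $\Phi_\sigma(E_\sigma)$. For each $\sigma$ there are $O(1)$ such squares. Cut each of them into $m^2$ equal squares, where
\[
m=\lceil(\sigma^n/\delta)^{1/2}\rceil,\qquad\text{so that}\quad \sigma^nm^{-2}\sim\delta.
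\]
Let $\cP_{\sigma,j}$ consist of the images of these small squares under $A_{\sigma,j}$, and let $\cP=\bigsqcup_{\sigma,j}\cP_{\sigma,j}$.

The family $\cP_{\sigma,j}$ covers the support of $\chi_{\sigma,j}$, so $\cP$ covers $U$. Since $\alpha<n$, we have $\#\cP\lesssim\sum_\sigma\sigma^{n-\alpha}\delta^{-1}\lesssim\delta^{-1}$. The triples of the small squares are $(\phi_\sigma,m^{-2})$-flat by Taylor's formula, so each $3P$ is $(\phi,\delta)$-flat by \eqref{eq:A}.

The triples from a single $\cP_{\sigma,j}$ have bounded overlap, and they lie in the image under $\Phi$ of
\[
\{((j+t)\sigma^\alpha,\sigma u):(t,u)\in E_\sigma^*\}\subseteq\Omega.
\]
These subsets of $\Omega$ have bounded overlap as $\sigma$ and $j$ vary, and $\Phi$ is injective on $\Omega$. Hence all the triples together have bounded overlap, and they lie in the compact set $\Phi(\Omega)\subseteq\R^2\setminus\{0\}$.

\subsubsection{The decoupling inequality}
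Let $f$ have Fourier support in $\cN^\phi_\delta(U)$, and write $f_{\sigma,j}=f_{\chi_{\sigma,j}}$. Rescaling by $A_{\sigma,j}$ turns $f_{\sigma,j}$ into a function $g$ with Fourier support in $\cN^{\phi_\sigma}_{O(m^{-2})}(\Phi_\sigma(E_\sigma))$. Write $g=\sum_Qg_Q$, a sum over the $O(1)$ squares above. If $\sigma>\sigma_1$, then Theorem \ref{thm:BD} applies to each $g_Q$ with $B=O(1)$, by \eqref{eq:nondeg}. If $\sigma=\sigma_1$, then $m=O(1)$ and we use the triangle inequality instead. Scaling back and using \eqref{eq:cut} and \eqref{eq:L1}, we obtain
\[
\|f_{\sigma,j}\|_4^2\lesssim_\eps\delta^{-\eps}[f_{\sigma,j}]^2_{\cP_{\sigma,j}}\lesssim\delta^{-\eps}[f]^2_{\cP_{\sigma,j}}.
\]
There are $O(\log(2/\delta))$ values of $\sigma$, and Lemma \ref{lem:strip} applies for each of them because $\delta\le\sigma^n$. Therefore, by \eqref{eq:add},
\[
\|f\|_4^2\lesssim\log(2/\delta)\sum_\sigma\Big\|\sum_jf_{\sigma,j}\Big\|_4^2
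\lesssim_\eps\delta^{-\eps}\sum_{\sigma,j}\|f_{\sigma,j}\|_4^2
\lesssim_\eps\delta^{-2\eps}[f]_\cP^2.
\]
This proves Proposition \ref{prop:local}. \qed

\subsection{Proof of Lemma \ref{lem:strip}}\label{sec:strip}
Let $M(\sigma)$ be the best constant in $\|\sum_jg_j\|_4\le M(\sigma)(\sum_j\|g_j\|_4^2)^{1/2}$ for functions as in the lemma. Cauchy--Schwarz gives
\begin{equation}\label{eq:trivial}
M(\sigma)\le(5\sigma^{-\alpha})^{1/2}.
\end{equation}
This settles Case (III), where $\alpha=0$. In Cases (I) and (II) we claim that there is a constant $C_0$ with the following property: for every integer $N\ge2$ there is $c_N\in(0,N^{-1/\alpha}]$ such that
\begin{equation}\label{eq:rec}
M(\sigma)\le C_0M(\sigma')\qquad\text{for }\sigma\le c_N,\quad\text{where }\sigma'=N^{1/\alpha}\sigma.
\end{equation}

Write $j=Ni+k$, where $i$ is $j/N$ rounded towards zero. Then $|k|<N$ and $|i|(\sigma')^\alpha\le2$, and $W_{\sigma,j}\subseteq W_{\sigma',i}$. Let $G_i$ be the sum of the $g_j$ with a given value of $i$. By the definition of $M(\sigma')$,
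\[
\Big\|\sum_jg_j\Big\|_4\le M(\sigma')\Big(\sum_i\|G_i\|_4^2\Big)^{1/2}.
\]
Fix $i$ and rescale by $A_{\sigma,Ni}$. By \eqref{eq:A}, each summand $g_{Ni+k}$ of $G_i$ becomes a function whose Fourier support consists of points $(x,y,z)$ with
\[
(x,y)=\Phi_\sigma(t,u),\qquad|t-k|\le1,\qquad|u|\le2,\qquad|z-\phi_\sigma(x,y)|\le e^{2q}.
\]
The convergence in Lemma \ref{lem:limit} is uniform for $(t,u)\in[-N,N]\times[-2,2]$. So if $c_N$ is small enough, these points satisfy $|x-k|\le2$ and
\[
|z-ax^2|\le e^{2q}+2^n|c|+1\quad\text{in Case (I)},\qquad|y-x^2|\le3\quad\text{in Case (II)}.
\]
These bounds do not depend on $N$. We apply Lemma \ref{lem:FC} with $I=\R$ and $\tau=1$, interchanging $y$ and $z$ in Case (II). It gives $\|G_i\|_4\le C_0(\sum_k\|g_{Ni+k}\|_4^2)^{1/2}$, where the sum runs over the summands of $G_i$ and $C_0$ is independent of $N$. This proves \eqref{eq:rec}.

Given $\eps>0$, choose $N$ with $N^{\eps/\alpha}\ge C_0$. Then \eqref{eq:rec} gives $\sigma^\eps M(\sigma)\le(\sigma')^\eps M(\sigma')$ for $\sigma\le c_N$. We iterate until the scale lies in $(c_N,1]$ and then use \eqref{eq:trivial}. The result is $\sigma^\eps M(\sigma)\le(5c_N^{-\alpha})^{1/2}$ for all $0<\sigma\le1$. \qed

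\section{The convex case}\label{sec:convex}

Suppose that $D^2\phi$ is positive semidefinite on $[-1,1]^2$. The case $K\equiv0$ was covered in Section \ref{sec:zero}. By \eqref{eq:hess}, $\phi$ is convex on all of $\R^2$, and hence so is every $\phi_\sigma$. These are the only functions to which Theorem \ref{thm:BD} was applied, so its $l^2$ form is available each time. Redefine
\[
[f]_\cP=\Big(\sum_{P\in\cP}\|f_P\|_4^2\Big)^{1/2}.
\]
Then \eqref{eq:add} and \eqref{eq:cut} still hold, and Lemma \ref{lem:strip} is already an $l^2$ estimate. The same proof, with the same rectangles, gives \eqref{eq:l2}. This completes the proof of Theorem \ref{thm:main}.

\section{Appendix}

\subsection{Biorthogonality}
\begin{proof}[Proof of Lemma \ref{lem:FC}]
We may assume $\psi''\ge\kappa$. Suppose that $(X,Y,Z)$ lies in the Fourier support of $g_kg_l$. Then there is $\mu\ge0$ such that the points $X/2\pm\mu$ lie in $I$, are within $2\tau$ of $k\tau$ and $l\tau$ in some order, and satisfy
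\[
|F(\mu)-Z|\le2B\kappa\tau^2,\qquad F(\mu):=\psi(X/2+\mu)+\psi(X/2-\mu).
\]
Since $F'(0)=0$ and $F''\ge2\kappa$, we have $F(\mu_2)-F(\mu_1)\ge\kappa(\mu_2-\mu_1)^2$ for $0\le\mu_1\le\mu_2$. So $X$ and $Z$ determine $\mu$ to within $2\sqrt B\,\tau$, which leaves $O_B(1)$ pairs $(k,l)$. By Plancherel and H\"older,
\[
\Big\|\sum_kg_k\Big\|_4^4=\Big\|\sum_{k,l}g_kg_l\Big\|_2^2\lesssim_B\sum_{k,l}\|g_kg_l\|_2^2\le\Big(\sum_k\|g_k\|_4^2\Big)^2.\qedhere
\]
\end{proof}

\subsection{Parallelograms and rectangles}
\begin{lem}\label{lem:rect}
For every parallelogram $P$ there is a rectangle $\widetilde P$ with $P\subseteq\widetilde P\subseteq3P$. Moreover, $\|f_P\|_4\le C\|f_{\widetilde P}\|_4$ with an absolute constant $C$.
\end{lem}

\begin{proof}
Write $P=\xi_0+[-1,1]b_1+[-1,1]b_2$ with $|b_1|\ge|b_2|$. Then $b_2=\theta b_1+b$ with $b\perp b_1$ and $|\theta|\le1$, and we take $\widetilde P=\xi_0+[-2,2]b_1+[-1,1]b$. We have $f_P=(f_{\widetilde P})_P$, and $1_{P\times\R}$ is a product of four indicators of half-spaces. By M.~Riesz's theorem, each of these is an $L^4$ multiplier with an absolute bound.
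\end{proof}

\begin{thebibliography}{99}

\bibitem{BD15} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BD17} J. Bourgain and C. Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. \textbf{133} (2017), 279--311.

\bibitem{BDK} J. Bourgain, C. Demeter and D. Kemp, \emph{Decouplings for real analytic surfaces of revolution}, arXiv:1908.07053.

\bibitem{C} A. C\'ordoba, \emph{A note on Bochner--Riesz operators}, Duke Math. J. \textbf{46} (1979), 505--511.

\bibitem{dC} M. P. do Carmo, \emph{Differential geometry of curves and surfaces}, 2nd ed., Dover, 2016.

\bibitem{F} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{GMO} L. Guth, D. Maldague and C. Oh, \emph{$\ell^2$ decoupling theorem for surfaces in $\R^3$}, arXiv:2403.18431.

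\bibitem{IKM} I. A. Ikromov, M. Kempe and D. M\"uller, \emph{Damped oscillatory integrals and boundedness of maximal operators associated to mixed homogeneous hypersurfaces}, arXiv:math/0306429.

\bibitem{K1} D. Kemp, \emph{Decouplings for surfaces of zero curvature}, arXiv:1908.07002.

\bibitem{K2} D. Kemp, \emph{Decoupling via scale-based approximations of limited efficacy}, arXiv:2104.04115.

\bibitem{LY1} J. Li and T. Yang, \emph{Decoupling for mixed-homogeneous polynomials in $\R^3$}, arXiv:2104.00128.

\bibitem{LY2} J. Li and T. Yang, \emph{Decoupling for smooth surfaces in $\R^3$}, arXiv:2110.08441.

\bibitem{LY3} J. Li and T. Yang, \emph{Two principles of decoupling}, arXiv:2407.16108.

\bibitem{P} L. Palle, \emph{Strichartz estimates for mixed homogeneous surfaces in three dimensions}, arXiv:2004.07751.

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

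\end{thebibliography}

\end{document}
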